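\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Nonlinear spectra and the Bahri--Lions theorem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superlinear Dirichlet problems whose odd symmetry is destroyed by a forcing term. For the Laplacian, the theorem of Bahri and Lions produces infinitely many solutions by means of Morse indices and linear spectral theory. Replacing these tools by a Gromov type estimate for a nonlinear spectrum, we prove that $-\Delta_pu=|u|^{q-2}u+f$ has infinitely many solutions on every bounded open subset of $\R^n$, for all $1<p<q$ with $n(q-p)<p(q-1)$ and all $f\in L^{q'}$. This is the Bahri--Lions range if $p=2$, and the entire superlinear range if $p\ge n$. Two further results appear to be new even for $p=2$: the number of energy levels grows at least polynomially, and for autonomous nonlinearities the admissible growth does not depend on the Ambrosetti--Rabinowitz exponent. The existence results hold for reversible Finsler $p$-Laplacians. As an application, we treat the fractional $p$-Laplacian.
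\end{abstract}
\maketitle

\section{Introduction}

An odd, superlinear and subcritical Dirichlet problem has infinitely many solutions, see Ambrosetti and Rabinowitz \cite{AR}. Whether this remains true after a forcing term destroys the symmetry is a classical question of critical point theory. For the equation $-\Delta u=|u|^{q-2}u+f$ on a bounded domain of $\R^n$ there are three basic answers. First, Bahri and Berestycki \cite{BB}, Struwe \cite{St1} and Rabinowitz \cite{Ra} found infinitely many solutions for every $f$ when $q$ is close enough to $2$. Second, Bahri \cite{Ba} covered all subcritical exponents, but only for generic $f$. Third, Bahri and Lions \cite{BL} and Tanaka \cite{Ta} reached the range $2<q<\frac{2n-2}{n-2}$ for every $f$. To our knowledge this is still the best range on a general domain. For other developments, see Bolle, Ghoussoub and Tehrani \cite{BGT} and Ramos, Tavares and Zou \cite{RTZ}.

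This paper deals with the same question for quasilinear operators. Let $\Omega\subset\R^n$ be a nonempty bounded open set, let $1<p<q$ and $f\in L^{q'}(\Omega)$, and consider
\begin{equation}\label{model}
-\Delta_pu=|u|^{q-2}u+f,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
For subcritical $q$, the weak solutions are the critical points of
\[
I(u)=\frac1p\int_\Omega|\nabla u|^p\,dx-\frac1q\int_\Omega|u|^q\,dx-\int_\Omega fu\,dx .
\]
The obstacle is the \emph{linear} nature of the Bahri--Lions argument, which estimates the Morse index of a solution by the Cwikel--Lieb--Rozenblum inequality. The functional $I$ is not of class $C^2$ if $p<2$, and its linearization degenerates if $p>2$. Even the spectrum of $\Delta_p$ need not be exhausted by its Lusternik--Schnirelmann eigenvalues, see Bobkov \cite{Bo}. The earlier method of \cite{BB,St1,Ra} does extend, and it yields infinitely many solutions of \eqref{model} when
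\begin{equation}\label{old}
\frac{pq}{n(q-p)}-1>\frac q{q-1};
\end{equation}
see Garc\'ia Azorero and Peral \cite{GP}, \cite{Pe}, and Candela, Palmieri and Salvatore \cite{CPS} for related operators. Liu and Geng \cite{LG} improved on \eqref{old} for some values of the parameters by passing to an auxiliary semilinear problem. Such a comparison rests on the inclusions $W^{1,p}_0\subset H^1_0\subset L^q$, which fail if $p<2$ or if $n\ge3$ and $q>\frac{2n}{n-2}$. The exact analogue of the Bahri--Lions theorem is \eqref{old} without the term $-1$, and as far as we know its validity for general $p$ has remained open.

Our starting point is the work of Krist\'aly, Shen, Yuan and Zhao \cite{KSYZ} on the Finsler--Laplacian. Following Gromov \cite{Gr}, they measure the sublevel sets of an energy by a \emph{dimension-like function}. They bound this dimension by an odd map that records the averages of a function over the balls of a cover, so that no linear operator is needed. In our problem a fixed cover leads only to \eqref{old}, because functions may concentrate at smaller scales. We therefore record averages at all finer scales and discard those below a threshold. The resulting map is nonlinear but still odd. Our first result answers the above question.

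\begin{theorem}\label{th1}
Let $1<p<q$ satisfy
\begin{equation}\label{range}
n(q-p)<p(q-1),
\end{equation}
and let $f\in L^{q'}(\Omega)$. Then the following statements hold.
\begin{itemize}
\item[(i)] Problem \eqref{model} has weak solutions $u_j$ with $I(u_j)\to+\infty$.
\item[(ii)] Suppose that $\Omega$ is the region above a Lipschitz graph near one of its boundary points. Then there is $c>0$ such that, for every large $b$, the interval $[b,2b]$ contains at least $c\,b^{\kappa}$ distinct critical values of $I$, where
\[
\kappa=\frac{q-p}{pq-(n-1)(q-p)} .
\]
\end{itemize}
If equality holds in \eqref{range}, then {\rm(i)} remains true provided $\|f\|_{q'}\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(\Omega,p,q)>0$.
\end{theorem}

For $p<n$, condition \eqref{range} reads $q<\frac{p(n-1)}{n-p}$. For $p\ge n$ it holds for \emph{every} $q>p$, so in this case the existence problem is completely solved. For instance, if $p=n=3$, then \eqref{old} requires $q<3+\sqrt6$. We are not aware of a result like (ii) even for $p=2$. For $p<n$ and arbitrary $f$ we do not reach the range $\frac{p(n-1)}{n-p}\le q<\frac{np}{n-p}$, which also lies beyond the Bahri--Lions theorem when $p=2$; see Remark \ref{limit}.

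We next allow general operators and nonlinearities. Let $F^*:\Omega\times\R^n\to[0,\infty)$ be measurable. Assume that for a.e.\ $x$ the function $F^*(x,\cdot)$ is a strictly convex norm, of class $C^1$ away from the origin, with $\Lambda^{-1}|\xi|\le F^*(x,\xi)\le\Lambda|\xi|$. Put $\mathsf a(x,\xi)=\frac1p\nabla_\xi F^{*p}(x,\xi)$ and consider
\begin{equation}\label{general}
-\operatorname{div}\mathsf a(x,\nabla u)=g(x,u)+h(x,u),\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
Here $g,h$ are Carath\'eodory functions, and $G,H$ are their primitives in $t$ that vanish at $t=0$. We use the following hypotheses.
\begin{itemize}
\item[(G1)] $g$ is odd in $t$ and bounded on $\Omega\times[-T,T]$ for each $T$. There are $\mu>p$ and $t_0>0$ such that $\operatorname{ess\,inf}_xG(x,t_0)>0$ and $\mu G(x,t)\le tg(x,t)$ for $|t|\ge t_0$.
\item[(G2)] $|g(x,t)|\le C(1+|t|^{q-1})$ for some $q\in(p,\infty)$ with $\frac np-\frac nq<1$.
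\item[(G3)] $G(x,t)\le CG(y,t)$ for $|t|\ge t_0$ and all $x,y$ outside a null set.
\item[(H)] $|h(x,t)|\le f(x)+C|t|^{r-1}$, where $f\in L^{\mu'}(\Omega)$ and $1\le r<\mu$.
\end{itemize}
No symmetry is imposed on $h$.

\begin{theorem}\label{th2}
Assume {\rm(G1)}, {\rm(G2)} and {\rm(H)}. If
\begin{equation}\label{tanaka}
\frac np-\frac nq+\frac r\mu<1,
\end{equation}
then \eqref{general} has a sequence of weak solutions whose energies tend to $+\infty$.
\end{theorem}

For $p=2$ and $r=1$, inequality \eqref{tanaka} is the classical condition, see Tanaka \cite{Ta}. It deteriorates as $\mu$ decreases. Our third result removes this effect under (G3), which is automatic when $g$ does not depend on $x$.

\begin{theorem}\label{th3}
Assume {\rm(G1)}, {\rm(G3)} and {\rm(H)}. The conclusion of Theorem {\rm\ref{th2}} holds in each of the following cases:
\begin{itemize}
\item[(i)] $p\le n$, and {\rm(G2)} holds with $q(n-p)<p(n-r)$;
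\item[(ii)] $p>n$ and $r<n+\mu\left(1-\frac np\right)$, with no restriction on the growth of $g$.
\end{itemize}
\end{theorem}

For example, let $p=2$, $n=3$ and $r=1$. As $\mu\downarrow2$, condition \eqref{tanaka} shrinks to $q<3$, whereas Theorem \ref{th3} allows $q<4$ for every $\mu>2$.

The plan of the paper is the following. Section \ref{s2} introduces the function spaces and the energy functionals. In Section \ref{s3} we prove a Gromov type estimate and deduce upper bounds for a counting function. Section \ref{s4} shows that this function must grow quickly across intervals without critical values. The two estimates are compared in Section \ref{s5}, where Theorems \ref{th1}--\ref{th3} are proved. Section \ref{s6} contains the application to the fractional $p$-Laplacian. Some technical proofs are collected in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

Functions on $\Omega$ are extended by zero, and $\|\cdot\|_s$ is the $L^s$-norm. The letter $C$ denotes positive constants that depend on the data, but not on $u$, $j$, $k$ or $b$.

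\subsection{Function spaces and dyadic averages}
Fix a cube $Q_0\supset\Omega$. For $j\ge0$, let $\Q_j$ be its partition into $2^{jn}$ congruent cubes. Write $u_Q$ for the mean of $u$ on $Q$, and set
\[
A_ju=\sum_{Q\in\Q_j}u_Q\mathbf 1_Q,\qquad \delta_ju=A_ju-A_{j-1}u\quad(j\ge1).
\]

\begin{definition}\label{adm}
Let $(\X,\|\cdot\|)$ be an infinite-dimensional reflexive Banach space that is continuously embedded in $L^p(\Omega)$. We call $\X$ \emph{admissible of order} $\sigma\in(0,1]$ if:
\begin{itemize}
\item[(X1)] $\E(u):=\frac1p\|u\|^p$ is of class $C^1$, and $u_i\to u$ whenever $u_i\rightharpoonup u$ and $\E'(u_i)(u_i-u)\to0$;
\item[(X2)] $\|u-A_ju\|_p\le C2^{-j\sigma}\|u\|$ for all $u\in\X$ and $j\ge0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{finsler}
The space $W^{1,p}_0(\Omega)$ with the norm $\|u\|^p=\int_\Omega F^{*p}(x,\nabla u)\,dx$ is admissible of order $1$.
\end{lemma}

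The proof is given in Appendix \ref{appA}. From now on $\X$ is admissible of order $\sigma$, and
\[
d:=n/\sigma .
\]
An exponent $s\in[p,\infty]$ is called \emph{subcritical} if $\frac dp-\frac ds<1$. In particular, $s=\infty$ is subcritical exactly when $p>d$. By (X2),
\begin{equation}\label{delta}
\|\delta_ju\|_p\le C2^{-j\sigma}\|u\|,\qquad u=A_Ju+\sum_{j>J}\delta_ju\quad\text{in }L^p,\ J\ge0.
\end{equation}

\begin{lemma}\label{embed}
If $s$ is subcritical, then $\X$ is compactly embedded in $L^s(\Omega)$.
\end{lemma}
\begin{proof}
Since $\delta_ju$ is constant on the cubes of $\Q_j$, we have
\[
\|\delta_ju\|_s\le C2^{j(\frac np-\frac ns)}\|\delta_ju\|_p\le C2^{-j\sigma(1-\frac dp+\frac ds)}\|u\| .
\]
Thus the embedding is the limit in operator norm of the finite rank operators $A_j$.
\end{proof}

\subsection{Energy functionals}
Throughout we assume (G1) and (H). We also assume (G2), except that it may be omitted if $p>d$. In (G2), the number $n$ is from now on replaced by $d$. Note that (G1) and (G2) force $\mu\le q$.

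We first normalize $G$. The function $\nu(x)=t_0g(x,t_0)/G(x,t_0)$ is bounded and satisfies $\nu\ge\mu$. For $|t|\le t_0$, replace $G(x,t)$ by $G(x,t_0)|t/t_0|^{\nu(x)}$. The new $G$ is still $C^1$ in $t$, and $g$ changes by a bounded function, which we absorb into $h$. This preserves $G+H$ and all the hypotheses. We may therefore assume that $0<\mu G(x,t)\le tg(x,t)$ for all $t\ne0$. Consequently,
\begin{equation}\label{AR}
G(x,\tau t)\ge\tau^\mu G(x,t)\qquad(\tau\ge1,\ t\in\R).
\end{equation}
Define
\[
\Gamma(u)=\int_\Omega G(x,u)\,dx,\quad P(u)=\int_\Omega H(x,u)\,dx,\quad I_0=\E-\Gamma,\quad I=I_0-P.
\]
By Lemma \ref{embed}, these functionals are of class $C^1$ on $\X$, and $I_0$ is even. For the space of Lemma \ref{finsler}, the critical points of $I$ are the weak solutions of \eqref{general}.

For large $b$ we introduce the \emph{amplitudes}
\[
a_-(b)=\sup\{t>0:G(\cdot,t)\le b\ \text{a.e.}\},\qquad a_+(b)=\inf\{t>0:G(\cdot,t)\ge b\ \text{a.e.}\}.
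\]
Then $G(x,a_-)\le b\le G(x,a_+)$ a.e. By (G1) and \eqref{AR},
\begin{equation}\label{amp}
a_-(b)\le a_+(b)\le Cb^{1/\mu},\qquad a_-(b)\to\infty\quad\text{as }b\to\infty.
\end{equation}

\begin{lemma}\label{comp}
If {\rm(G3)} holds, then $a_+(b)\le Ca_-(b)$ for large $b$.
\end{lemma}
\begin{proof}
We have $G(x,2a_-)>b$ on a set of positive measure. By (G3), $G(y,2a_-)\ge b/C$ for a.e.\ $y$, with $C\ge1$. Now \eqref{AR} gives $G(y,2C^{1/\mu}a_-)\ge b$ a.e.
\end{proof}

\begin{definition}
A positive function $\eta(b)=o(b)$ is an \emph{asymmetry bound} if, for all large $b$,
\begin{equation}\label{asym}
|P(u)|+|P'(u)u|\le\eta(b)\Big(1+\frac{\Gamma(u)}b\Big)\qquad\text{for all }u\in\X.
\end{equation}
\end{definition}

\begin{lemma}\label{eta}
For a suitable $C$, the function $\eta(b)=Ca_+(b)^r$ is an asymmetry bound. For problem \eqref{model} one may take $\eta(b)=2M(qb)^{1/q}$, with any positive $M\ge\|f\|_{q'}$.
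\end{lemma}
\begin{proof}
By \eqref{AR}, $G(x,t)\ge b\,|t/a_+|^\mu$ for $|t|\ge a_+$. Hence $\|u\|_\mu^\mu\le a_+^\mu(|\Omega|+\Gamma(u)/b)$. By (H), the left side of \eqref{asym} is at most $C(\|u\|_\mu+\|u\|_\mu^r)$. Since $1\le r<\mu$ and $a_+\ge1$, this proves \eqref{asym}, while $\eta(b)=o(b)$ by \eqref{amp}. For \eqref{model}, both $|P(u)|$ and $|P'(u)u|$ are at most $M(q\Gamma(u))^{1/q}\le M(qb)^{1/q}(1+\Gamma(u)/b)$.
\end{proof}

The next lemma shows that, after a small dilation, each of $I$ and $I_0$ controls the other on the whole space.

\begin{lemma}\label{dil}
Let $\eta$ be an asymmetry bound and let $b$ be large. Write $\eta=\eta(b)$, $\epsilon=\eta/b\le\frac12$ and $\tau=(1-\epsilon)^{-1/(\mu-p)}$. Then
\begin{equation}\label{sand}
I(\tau u)\le\tau^pI_0(u)+\eta,\qquad I_0(\tau u)\le\tau^p\big(I(u)+\eta\big)\qquad(u\in\X).
\end{equation}
Moreover, there is $L=L(p,\mu)$ such that
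\begin{equation}\label{L}
\tau^p(\tau^pc+2\eta)\le c+L\eta\qquad\text{for }0\le c\le3b.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{asym}, $\E-(1+\epsilon)\Gamma-\eta\le I\le\E-(1-\epsilon)\Gamma+\eta$. By \eqref{AR}, $\Gamma(\tau u)\ge\tau^p(1-\epsilon)^{-1}\Gamma(u)$. Since $(1-\epsilon)^{-1}\ge1+\epsilon$, both inequalities in \eqref{sand} follow. Finally, $\tau^{2p}\le1+C_0\epsilon$ with $C_0=C_0(p,\mu)$, so \eqref{L} holds with $L=2+5C_0$.
\end{proof}

We also need the following standard fact, see Appendix \ref{appA}.

\begin{proposition}\label{retract}
The functional $I$ satisfies the Palais--Smale condition. Consequently, if $[c_1,c_2]$ contains no critical value of $I$, then there is a continuous retraction of $\{I\le c_2\}$ onto $\{I\le c_1\}$.
\end{proposition}

\section{Nonlinear spectrum and counting function}\label{s3}

\subsection{Gromov type estimate}
Let $\mathcal S$ be the unit sphere of $\X$. The Krasnoselskii genus of a nonempty compact symmetric set $K\subset\mathcal S$ is the least $m$ for which there is an odd continuous map $K\to\R^m\setminus\{0\}$. For subcritical $s$, this dimension-like function defines the spectrum
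\[
\lambda_k(s)=\inf\Big\{\max_{u\in K}\frac{\|u\|}{\|u\|_s}:\ K\subset\mathcal S\text{ compact and symmetric, }\operatorname{genus}K\ge k\Big\}.
\]

\begin{theorem}\label{gromov}
For each subcritical $s$ there is $c>0$ such that $\lambda_k(s)\ge c\,k^{1/d}$ for all $k\ge1$.
\end{theorem}
\begin{proof}
The proof has three steps. Put $\beta_0=\frac np-\sigma$. Since $\beta_0(1-\frac ps)-\frac{\sigma p}s=\frac np-\frac ns-\sigma<0$, we can fix $\beta>\beta_0$ with
\[
\gamma:=\frac{\sigma p}s-\beta\Big(1-\frac ps\Big)>0 .
\]
Given an integer $J\ge0$, define the thresholds $\theta_j=2^{-J\sigma}2^{\beta(j-J)}$ for $j>J$.

\textbf{Step 1.} \emph{Few coefficients exceed the thresholds.} Let $u\in\mathcal S$. By \eqref{delta} and Chebyshev's inequality, the number of cubes $Q\in\Q_j$ on which $|\delta_ju|>\theta_j$ is at most
\begin{equation}\label{count}
C\,2^{jn}\,2^{-j\sigma p}\,\theta_j^{-p}=C\,2^{Jn}\,2^{-(j-J)p(\beta-\beta_0)}.
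\end{equation}
In particular, there is $J'$, independent of $u$, such that no such cube exists for $j>J'$. For $Q\in\bigcup_{j=J}^{J'}\Q_j$, set
\[
v_Q(u)=\begin{cases}u_Q,&Q\in\Q_J,\\[2pt]
\operatorname{sign}(\delta_ju|_Q)\,\big(\big|\delta_ju|_Q\big|-\theta_j\big)_+,&Q\in\Q_j,\ j>J.\end{cases}
\]
These finitely many functions are odd and continuous on $\mathcal S$. Summing \eqref{count} over $j>J$, we see that for each $u\in\mathcal S$ at most $C_12^{Jn}$ of them are nonzero. Here $C_1\ge1$ does not depend on $J$.

\textbf{Step 2.} \emph{If $u\in\mathcal S$ and all $v_Q(u)$ vanish, then $\|u\|_s\le C2^{-J\sigma}$.} Indeed, in this case $A_Ju=0$ and $\|\delta_ju\|_\infty\le\theta_j$ for all $j>J$. Therefore
\[
\|\delta_ju\|_s\le\theta_j^{1-p/s}\|\delta_ju\|_p^{p/s}\le C2^{-J\sigma}2^{-\gamma(j-J)},
\]
and we sum over $j>J$ by means of \eqref{delta}.

\textbf{Step 3.} If $k-1<C_1$, the assertion follows from Lemma \ref{embed}. Otherwise, let $J$ be the largest integer with $C_12^{Jn}\le k-1$. Choose distinct positive numbers $z_Q$ and define the odd continuous map
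\[
\Phi:\mathcal S\to\R^{k-1},\qquad\Phi(u)=\Big(\sum_Qz_Q^{\,i}\,v_Q(u)\Big)_{i=0}^{k-2}.
\]
Any set of at most $k-1$ columns of the Vandermonde matrix $(z_Q^{\,i})$ is linearly independent. By Step 1, $\Phi(u)=0$ thus implies that all $v_Q(u)$ vanish. A set $K$ of genus at least $k$ contains a zero $u$ of $\Phi$, and Step 2 gives $\|u\|_s\le C2^{-J\sigma}\le Ck^{-1/d}$.
\end{proof}

\begin{remark}
The rate in Theorem \ref{gromov} is familiar in approximation theory, and we do not claim it as new. Adaptive dyadic approximation goes back to Birman and Solomyak \cite{BS}. For Bernstein widths and continuous nonlinear widths of Sobolev classes, see Bourgain and Gromov \cite{BG}, DeVore, Howard and Micchelli \cite{DHM}, and DeVore, Kyriazis, Leviatan and Tikhomirov \cite{DKLT}, where thresholding is also used. What matters here is that such an estimate can take the place of the Morse index.
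\end{remark}

\subsection{Upper bounds for the counting function}
Consider the symmetric set
\[
\D=\{u\in\X\setminus\{0\}:\ 2\E(u)\le\Gamma(u)\}.
\]
Clearly $I_0\le0$ on $\D$. By \eqref{AR} and $\mu>p$, the set $\D$ has two further properties:
\begin{itemize}
\item[(D1)] $T\D\subset\D$ for $T\ge1$;
\item[(D2)] if $K\subset\X\setminus\{0\}$ is compact, then $TK\subset\D$ for all large $T$.
\end{itemize}
Let $B^k$ be the closed unit ball of $\R^k$ and let $S^{k-1}=\partial B^k$.

\begin{definition}
A \emph{$k$-disc} is an odd continuous map $\varphi:B^k\to\X$ with $\varphi(S^{k-1})\subset\D$. Its \emph{height} is $\max I_0\circ\varphi$. The \emph{counting function} $N(c)$ is the supremum of the integers $k$ for which there is a $k$-disc of height at most $c$.
\end{definition}

The function $N$ is nondecreasing. Moreover, $N(c)\ge1$ for large $c$, since $y\mapsto yu_0$ is a $1$-disc for any $u_0\in\D$. By (D1), a $k$-disc can be extended to $\R^k$ by
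\begin{equation}\label{radial}
\varphi(y)=|y|\,\varphi(y/|y|),\qquad|y|\ge1 .
\end{equation}
The extension does not change $\sup I_0\circ\varphi$, and $\|\varphi(y)\|\to\infty$ as $|y|\to\infty$.

\begin{proposition}\label{upper}
For large $b$ the following estimates hold.
\begin{itemize}
\item[(i)] If {\rm(G2)} holds and $s\in[q,\infty)$ is subcritical, then
\[
N(2b)\le C\,b^{\frac dp-\frac ds}\,a_-(b)^{\frac{dq}s-d}.
\]
In particular, $N(2b)\le Cb^{\frac dp-\frac dq}$.
\item[(ii)] If $p>d$, then $N(2b)\le C\,b^{d/p}\,a_-(b)^{-d}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\varphi$ be a $k$-disc of height at most $2b$, extended by \eqref{radial}. Define $\rho$ by $\rho^p=p(|\Omega|+4)b$. The set $O=\{y:\|\varphi(y)\|<\rho\}$ is a bounded, open, symmetric neighborhood of $0\in\R^k$. By the Borsuk--Ulam theorem, $\rho^{-1}\varphi(\partial O)\subset\mathcal S$ has genus at least $k$. For any subcritical $s$, Theorem \ref{gromov} then provides $u\in\varphi(\partial O)$ with
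\begin{equation}\label{small}
\|u\|_s\le Cb^{1/p}k^{-1/d}.
\end{equation}
On the other hand, $\Gamma(u)=\E(u)-I_0(u)\ge(|\Omega|+2)b$. Since $G(x,t)\le b$ for $|t|\le a_-$, we obtain
\begin{equation}\label{tail}
\int_{\{|u|>a_-\}}G(x,u)\,dx\ge2b.
\end{equation}
In case (i), $G(x,t)\le C|t|^q\le Ca_-^{q-s}|t|^s$ for $|t|>a_-\ge1$. Thus \eqref{small} and \eqref{tail} yield $b\le Ca_-^{q-s}b^{s/p}k^{-s/d}$, which is the asserted bound on $k$. In case (ii), \eqref{tail} gives $\|u\|_\infty>a_-$, and we use \eqref{small} with $s=\infty$.
\end{proof}

\section{Lower bounds for the counting function}\label{s4}

In this section $\eta$ is an asymmetry bound, $b$ is large, and $\epsilon,\tau,L$ are as in Lemma \ref{dil}. The strategy comes from \cite{BB,St1,Ra}: if there are no critical values, an odd map can be enlarged by one dimension at a small cost in height. Lemma \ref{dil} lets us do this without truncating the functional, and with a cost expressed through the amplitude $a_+$.

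Let $B^{k+1}_+=B^{k+1}\cap\{y_{k+1}\ge0\}$. Its boundary consists of $B^k$ and the upper hemisphere $S^k_+$.

\begin{definition}
A \emph{filling} of a $k$-disc $\varphi$ is a continuous map $\zeta:B^{k+1}_+\to\X$ with $\zeta|_{B^k}=\varphi$ and $\zeta(S^k_+)\subset\D$. Its height is $\max I_0\circ\zeta$.
\end{definition}

\begin{lemma}\label{fill}
Every $k$-disc has a filling.
\end{lemma}
\begin{proof}
The set $K=\varphi(S^{k-1})$ is compact and does not contain $0$. Since $\mathcal S$ is not compact, there is $w\in\mathcal S$ such that $-w$ is not a positive multiple of any element of $K$. The compact set $K'=\{(1-t)u+tw:u\in K,\ 0\le t\le1\}$ then avoids $0$. By (D2), $TK'\subset\D$ for some $T\ge1$.

Move each $u\in K$ linearly to $Tu$, and then linearly to $Tw$. By (D1), this contracts $K$ to a point within $\D$. Hence $\varphi|_{S^{k-1}}$ extends to a map $S^k_+\to\D$. The resulting map on $\partial B^{k+1}_+$ extends to $B^{k+1}_+$ because $\X$ is convex.
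\end{proof}

\begin{lemma}\label{step}
Let $c\in[b,2b]$ and $c'\ge c$. Suppose that a $k$-disc of height at most $c$ has a filling of height at most $c'$. If $I$ has no critical value in $[c,\tau^pc'+\eta]$, then $N(c+L\eta)\ge k+1$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the disc and $\zeta$ its filling. Put $c_1=\tau^pc+\eta$ and $c_2=\tau^pc'+\eta$. By \eqref{sand}, the map $\tau\zeta$ takes values in $\{I\le c_2\}$. On $\partial B^{k+1}_+$ we have $I_0\circ\zeta\le c$, so there $\tau\zeta$ takes values in $\{I\le c_1\}$.

Let $R:\{I\le c_2\}\to\{I\le c_1\}$ be the retraction of Proposition \ref{retract}, and set $\zeta'=\tau R(\tau\zeta)$. By \eqref{sand} and \eqref{L},
\[
I_0\circ\zeta'\le\tau^p(c_1+\eta)\le c+L\eta .
\]
Moreover, $\zeta'=\tau^2\zeta$ on $\partial B^{k+1}_+$. Thus $\zeta'$ is odd on $B^k$, and it maps $S^k_+$ into $\D$ by (D1). Since $I_0$ is even and $\D$ is symmetric, the odd extension of $\zeta'$ to $B^{k+1}$ is a $(k+1)$-disc of height at most $c+L\eta$.
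\end{proof}

\begin{proposition}\label{lower}
If the critical values of $I$ are bounded above, then
\[
\frac{N(2b)\,\eta(b)}b\ge\frac1L\qquad\text{for all large }b.
\]
\end{proposition}
\begin{proof}
Take $b$ so large that $N(b)\ge1$ and $I$ has no critical value in $[b,\infty)$. By Lemmas \ref{fill} and \ref{step}, $N(c+L\eta)\ge N(c)+1$ for each $c\in[b,2b]$. Starting from $c=b$ and applying this $\lfloor b/(L\eta)\rfloor$ times, we obtain $N(2b)\ge1+\lfloor b/(L\eta)\rfloor$.
\end{proof}

\section{Multiplicity of solutions}\label{s5}

\subsection{Unbounded sequences of critical values}

\begin{theorem}\label{main}
Let $\X$ be admissible of order $\sigma$, let $d=n/\sigma$, and assume {\rm(G1)} and {\rm(H)}. The critical values of $I$ are unbounded above in each of the following cases:
\begin{itemize}
\item[(a)] {\rm(G2)} holds and $\frac dp-\frac dq+\frac r\mu<1$;
\item[(b)] $p\le d$, {\rm(G2)} and {\rm(G3)} hold, and $q(d-p)<p(d-r)$;
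\item[(c)] $p>d$, {\rm(G3)} holds, and $r<d+\mu\left(1-\frac dp\right)$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\eta=Ca_+^r$ as in Lemma \ref{eta}. By Proposition \ref{lower}, it suffices to show that $\Theta(b):=N(2b)\eta(b)/b$ tends to $0$ as $b\to\infty$.

\textbf{Case (a).} Proposition \ref{upper}(i) and \eqref{amp} give $\Theta(b)\le Cb^{\frac dp-\frac dq+\frac r\mu-1}\to0$.

\textbf{Case (b).} By Lemma \ref{comp} and Proposition \ref{upper}(i), every subcritical $s\ge q$ satisfies
\[
\Theta(b)\le C\,b^{\frac dp-\frac ds-1}\,a_-^{\,r-d+\frac{dq}s}\le C\,a_-^{\,r-d+\frac{dq}s}.
\]
Since $p\le d$, we can choose $s$ with $\frac ds$ arbitrarily close to $\frac dp-1$. The last exponent is then close to $r-d+q(\frac dp-1)$, which is negative by assumption. As $a_-\to\infty$, we get $\Theta(b)\to0$.

\textbf{Case (c).} By Lemma \ref{comp} and Proposition \ref{upper}(ii), $\Theta(b)\le Cb^{\frac dp-1}a_-^{\,r-d}$. The exponent of $b$ is negative, and $a_-^\mu\le Cb$ by \eqref{amp}. Hence $\Theta(b)\le Ca_-^{\,r-d-\mu(1-d/p)}\to0$.
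\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{th2}} and {\rm\ref{th3}}]
Apply Theorem \ref{main} to the space of Lemma \ref{finsler}, for which $d=n$.
\end{proof}

\subsection{The number of critical values}
We now specialize to \eqref{model}, so that $\|u\|=\|\nabla u\|_p$, $\Gamma(u)=\frac1q\|u\|_q^q$, $\mu=q$ and $r=1$. To locate critical values we need fillings of controlled height. The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{cheap}
Let $q$ be subcritical, and let $\Omega$ and $\kappa$ be as in Theorem {\rm\ref{th1}(ii)}. There is $C_2>0$ with the following property. If $b$ is large, $c\in[b,2b]$ and $k=N(c)$, then some $k$-disc of height at most $c$ has a filling of height at most $c+C_2b^{1-\kappa}$.
\end{lemma}

\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
Take $\eta(b)=2M(qb)^{1/q}$ as in Lemma \ref{eta}. Condition \eqref{range} is equivalent to $\frac np-\frac nq+\frac1q<1$. In particular $q$ is subcritical, also in the case of equality. By Proposition \ref{upper}(i),
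\begin{equation}\label{Theta}
\frac{N(2b)\,\eta(b)}b\le C_3M\,b^{\frac np-\frac nq+\frac1q-1},\qquad C_3=C_3(\Omega,p,q).
\end{equation}
Under \eqref{range} the right side tends to $0$, and (i) follows from Proposition \ref{lower}. In the case of equality, the same conclusion holds with $M=\varepsilon_0:=1/(2C_3L)$.

It remains to prove (ii). Put $\alpha=\frac{pq}{q-p}-n$, so that $\kappa=\frac1{1+\alpha}$. Condition \eqref{range} gives $\alpha>\frac n{q-1}\ge\frac1{q-1}$, and hence $\frac1q<1-\kappa<1$. Therefore $w:=C_2b^{1-\kappa}$ satisfies $L\eta\le w\le b/8$ for large $b$. Set
\[
m=\Big\lfloor\frac b{4w}\Big\rfloor,\qquad c_i=b+4iw\quad(0\le i\le m).
\]
The intervals $W_i=[c_i,c_i+3w]$, $0\le i<m$, are pairwise disjoint and lie in $[b,2b]$. Call $W_i$ \emph{empty} if it contains no critical value of $I$.

Suppose that $W_i$ is empty, and let $c\in[c_i,c_i+w]$. By \eqref{L},
\[
\tau^p(c+w)+\eta\le c+w+L\eta\le c_i+3w .
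\]
Lemmas \ref{cheap} and \ref{step} thus give $N(c+L\eta)\ge N(c)+1$. Applying this with $c=c_i+jL\eta$ for $0\le j\le\lfloor w/(L\eta)\rfloor$, we obtain
\[
N(c_{i+1})-N(c_i)\ge\frac w{L\eta}.
\]
Since $N$ is nondecreasing, the number of empty intervals is at most $L\eta N(2b)/w$. By \eqref{Theta}, this is $o(b/w)=o(m)$. So for large $b$ at least $m/2\ge b^\kappa/(16C_2)$ of the intervals $W_i$ contain a critical value.
\end{proof}

\begin{remark}\label{limit}
For \eqref{model}, the bound $N(2b)\le Cb^{n/p-n/q}$ has the correct order. Indeed, take $k$ disjointly supported translates of a fixed bump function, rescaled to balls of radius $ck^{-1/n}$ in $\Omega$. On their span, $\|\nabla u\|_p\le Ck^{1/n}\|u\|_p\le Ck^{1/n}\|u\|_q$. A large ball in this span is therefore a $k$-disc of height at most $Ck^{\frac{pq}{n(q-p)}}$. Hence no better estimate of $N$ can extend \eqref{range} through Proposition \ref{lower}.
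\end{remark}

\section{Application: the fractional $p$-Laplacian}\label{s6}

Let $\sigma\in(0,1)$. Denote by $\X$ the space of functions $u\in L^p(\R^n)$ that vanish a.e.\ outside $\Omega$ and satisfy
\[
\|u\|^p:=\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy<\infty .
\]
The derivative of $\E=\frac1p\|\cdot\|^p$ is the fractional $p$-Laplacian $(-\Delta_p)^\sigma$.

\begin{theorem}
Let $1<p<q$ satisfy $n(q-p)<\sigma p(q-1)$, and let $f\in L^{q'}(\Omega)$. Then the problem
\[
(-\Delta_p)^\sigma u=|u|^{q-2}u+f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\]
has a sequence of weak solutions whose energies tend to $+\infty$. If $\sigma p\ge n$, this holds for every $q>p$.
\end{theorem}
\begin{proof}
We check that $\X$ is admissible of order $\sigma$. Restricting $y$ to a fixed ball outside $\Omega$ gives $\|u\|_p\le C\|u\|$. The difference quotients embed $\X$ isometrically as a closed subspace of $L^p(\R^{2n})$. Hence $\X$ is uniformly convex and $\E$ is of class $C^1$.

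If $u_i\rightharpoonup u$ and $\E'(u_i)(u_i-u)\to0$, then convexity gives $\limsup\|u_i\|\le\|u\|$, so $u_i\to u$. This is (X1). For a cube $Q$ of side $\ell$, Jensen's inequality yields
\[
\int_Q|u-u_Q|^p\,dx\le\ell^{-n}\iint_{Q\times Q}|u(x)-u(y)|^p\,dx\,dy\le C\ell^{\sigma p}\iint_{Q\times Q}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy.
\]
Summing over $Q\in\Q_j$ gives (X2). Now apply Theorem \ref{main}(a) with $d=n/\sigma$, $\mu=q$ and $r=1$.
\end{proof}

\appendix
\section{Technical results}\label{app}

\subsection{Compactness properties}\label{appA}

\begin{proof}[Proof of Lemma {\rm\ref{finsler}}]
The norm is equivalent to $\|\nabla u\|_p$. Property (X2) is the Poincar\'e--Wirtinger inequality on the cubes of $\Q_j$, applied to the zero extension of $u$. The function $F^{*p}(x,\cdot)$ is strictly convex and of class $C^1$, with $|\mathsf a(x,\xi)|\le C|\xi|^{p-1}$. In particular, $\E\in C^1$.

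Let $u_i\rightharpoonup u$ and $\E'(u_i)(u_i-u)\to0$. The nonnegative functions
\[
\big(\mathsf a(x,\nabla u_i)-\mathsf a(x,\nabla u)\big)\cdot(\nabla u_i-\nabla u)
\]
then tend to $0$ in $L^1$, and hence a.e.\ along a subsequence. For fixed $x$ and $\xi_0$, the quantity $(\mathsf a(x,\xi)-\mathsf a(x,\xi_0))\cdot(\xi-\xi_0)$ is continuous, positive for $\xi\ne\xi_0$, and nondecreasing along rays from $\xi_0$. Therefore $\nabla u_i\to\nabla u$ a.e.\ along this subsequence. Convexity gives $\limsup\E(u_i)\le\E(u)$. Fatou's lemma, applied to
\[
2^{p-1}\big(F^{*p}(x,\nabla u_i)+F^{*p}(x,\nabla u)\big)-F^{*p}(x,\nabla u_i-\nabla u)\ge0,
\]
now shows that $\|u_i-u\|\to0$. The same argument applies to every subsequence, so (X1) follows.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{retract}}]
Fix $\nu\in(p,\mu)$ and an asymmetry bound $\eta$. Choose $b$ so large that $\nu\eta(b)/b\le\mu-\nu$. By \eqref{asym} and the inequality $\mu G\le tg$,
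\[
\nu I(u)-I'(u)u\ge(\nu-p)\E(u)+(\mu-\nu)\Gamma(u)-\nu\eta(b)\Big(1+\frac{\Gamma(u)}b\Big)\ge(\nu-p)\E(u)-\nu\eta(b).
\]
Thus every Palais--Smale sequence $(u_i)$ is bounded, and we may assume that $u_i\rightharpoonup u$. By Lemma \ref{embed}, $u_i\to u$ in $L^q$ if (G2) holds, and in $L^\infty$ if $p>d$. In both cases $(\Gamma+P)'(u_i)(u_i-u)\to0$. Hence $\E'(u_i)(u_i-u)\to0$, and $u_i\to u$ by (X1).

The second assertion is the noncritical interval theorem, see Chang \cite[Chapter I, \S3]{Ch}. It states that if a $C^1$ functional on a Banach space satisfies the Palais--Smale condition and has no critical value in $[c_1,c_2]$, then its sublevel set at $c_1$ is a strong deformation retract of its sublevel set at $c_2$.
\end{proof}

\subsection{Fillings near a Lipschitz boundary}\label{appB}

\begin{proof}[Proof of Lemma {\rm\ref{cheap}}]
After a rigid motion, $\Omega\cap B_{3R}=\{x\in B_{3R}:x_n>\omega(x')\}$, where $B_{3R}$ is a ball about $0$ and $\omega$ is Lipschitz with $\omega(0)=0$. As before, $\alpha=\frac{pq}{q-p}-n>0$ and $\kappa=\frac1{1+\alpha}$.

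\textbf{Step 1.} \emph{Vacating a ball.} Choose $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. For small $t\ge0$, the map $\phi_t(x)=x-t\chi(x)e_n$ is a diffeomorphism of $\R^n$ with $|D\phi_t-\mathrm{Id}|\le Ct$, and it maps $\R^n\setminus\Omega$ into itself. Hence $u\mapsto u\circ\phi_t$ preserves $W^{1,p}_0(\Omega)$. This action is jointly continuous in $(t,u)$, by uniform boundedness and the density of $C_c^\infty(\Omega)$. A change of variables gives
\[
\E(u\circ\phi_t)\le(1+Ct)\E(u),\qquad\Gamma(u\circ\phi_t)\ge(1+Ct)^{-1}\Gamma(u).
\]
Put $U_tu=(1+Ct)^{\frac2{q-p}}\,u\circ\phi_t$ and $m_t=(1+Ct)^{\frac{q+p}{q-p}}$. Then $\E(U_tu)\le m_t\E(u)$ and $\Gamma(U_tu)\ge m_t\Gamma(u)$. Writing $Z=\Gamma-2\E$, we deduce that
\begin{equation}\label{Ut}
I_0(U_tu)\le m_tI_0(u),\qquad Z(U_tu)\ge m_tZ(u).
\end{equation}

Let $\ell=b^{-\kappa}$, and let $V$ be the ball with center $\frac\ell2e_n$ and radius $\ell/(4+4\operatorname{Lip}\omega)$. For large $b$ we have $V\subset\Omega$ and $\phi_\ell(V)\cap\Omega=\emptyset$. Thus $U_\ell u=0$ on $V$ for every $u$. Let $\psi\in C_c^\infty(V)$ be a fixed nonzero bump function rescaled to $V$. Then $\E(\psi)=C\ell^{n-p}$ and $\Gamma(\psi)=C'\ell^n$, so that
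\begin{equation}\label{bump}
\max_{s\ge0}I_0(s\psi)\le C\ell^{-\alpha}.
\end{equation}
Also, $Z(s\psi)\to+\infty$ as $s\to\infty$, and $Z_0:=-\min_{s\ge0}Z(s\psi)$ is finite and nonnegative.

\textbf{Step 2.} \emph{The filling.} Take a $k$-disc of height at most $c$. Extend it by \eqref{radial}, restrict it to a large ball, and rescale that ball to $B^k$. In this way we obtain a $k$-disc $\varphi$ of height at most $c$ with $Z\circ\varphi>Z_0$ on $S^{k-1}$. Choose $s_0$ so large that $Z(U_\ell\varphi(y))+Z(s_0\psi)>0$ for all $y\in B^k$. On $B^k\times[0,2]$, define
\[
\zeta(y,t)=\begin{cases}U_{t\ell}\,\varphi(y),&0\le t\le1,\\ U_\ell\,\varphi(y)+(t-1)s_0\psi,&1\le t\le2.\end{cases}
\]
The two summands in the second line have disjoint supports, so both $I_0$ and $Z$ are additive on them. By \eqref{Ut}, $Z\circ\zeta>0$ on $S^{k-1}\times[0,2]$ and on $B^k\times\{2\}$. Hence $\zeta$ maps these sets into $\D$.

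Identify the cylinder with $B^{k+1}_+$ by rescaling along rays from the origin. Then $\zeta$ is a filling of $\varphi$. By \eqref{Ut} and \eqref{bump}, its height is at most
\[
m_\ell\,c+C\ell^{-\alpha}\le c+C(\ell b+\ell^{-\alpha})=c+2Cb^{1-\kappa},
\]
as required.
\end{proof}

\end{document}
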